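\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{A short construction of numerical Campedelli surfaces
with fundamental group $\Z/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using neither unprojection theory nor a computer, that
the general member of the Neves--Papadakis family is a numerical Campedelli
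surface with torsion $\Z/6$. The proof shows that the topological fundamental
group is also $\Z/6$. Section~\ref{sec!algebra} treats the canonical ring and
the topology of the six to one cover, Section~\ref{sec!campedelli} proves
smoothness and freeness of the action, and Section~\ref{sec!final} collects
some remarks.
\end{abstract}

\section{Introduction}

Minimal complex surfaces of general type with $p_g=q=0$ and $K^2=2$ are called
numerical Campedelli surfaces. Their algebraic fundamental groups have at most
nine elements (cf.~\cite{BPHV} Chap.~VII.10). Neves and Papadakis \cite{NP1}
proved that $\Z/6$ occurs. They wrote down a family of rings of codimension five
and showed that the general one is the canonical ring of a smooth regular
surface with $p_g=5$ and $K^2=12$, on which $\Z/6$ acts freely (\cite{NP1}
Theorems~3.11 and~3.15; we use the numbering of the arXiv version). Their proof
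has three main parts: an induction on Kustin--Miller unprojections, later
generalised in \cite{NP2}; a computer verification of smoothness over a finite
field; and a case by case study of fixed points.

In this paper we prove both theorems, for the same family, by a shorter argument
that can be checked by hand. We also show that the cover is simply connected.
This was expected in \cite{NP1} Remark~4.2, and we know of no earlier proof.
Frapporti \cite{Fr} records $\Z/6$ as the last open case of the question in
\cite{BCP} on which groups of order at most nine are topological fundamental
groups of numerical Campedelli surfaces.

The main observation is that the family contains a very simple subfamily. The
surfaces are quadric sections of threefolds, and for one choice of parameters
the threefold is given, in suitable coordinates, by binomials and linear
equations. It has isolated singularities, and the relevant system of quadrics
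has just two orbits of base points. This description of the base locus gives
both the smoothness of the surface and the freeness of the action. Both
properties are open, so they pass to the general member of the whole family.

In Section~\ref{sec!algebra} we replace the unprojection induction by a
comparison of two Hilbert series, and we determine the invariants and the
fundamental group of any smooth surface in the format
(Theorem~\ref{thm!format}). In Section~\ref{sec!campedelli} we study the special
threefold and obtain the main results, Theorems~\ref{thm!cover}
and~\ref{thm!campedelli}. Section~\ref{sec!final} contains two remarks and a
question.

The equations and the group action are those of \cite{NP1}, but no result of
that paper is used. Viewing an unprojection variable as a rational function with
a simple pole is the basic idea of \cite{PR}. The triangulated sphere of
Section~\ref{sec!algebra} was attached to this format by B\"ohm and Papadakis in
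the last section of \cite{BP}; they use unprojection to study Stanley--Reisner
rings, and we argue in the opposite direction. The attempt to deduce the
smoothness of the surface from the singularities of the threefold is described,
and left unfinished, in \cite{NP1} Remark~3.10. A linear section of a different
binomial variety plays a similar role in the work of Neves and Pignatelli
\cite{NPi} on Burniat surfaces.

\section{The Pfaffian ideal of a quadrilinear form}\label{sec!algebra}

\begin{notation} We work over $\C$.
\begin{enumerate}
\item Let $A=\C[x_1,\dots,x_4,z_1,\dots,z_4,y_1,\dots,y_4]$, where
$\deg x_i=\deg z_i=1$ and $\deg y_i=2$, and let $\PP=\Proj A=\PP(1^8,2^4)$.
Denote by $P_i\in\PP$ the point whose only nonzero coordinate is $y_i$.

\item A \emph{quadrilinear form} is a linear combination $Q$ of the monomials
$a_1a_2a_3a_4$ with $a_i\in\{x_i,z_i\}$. It is \emph{admissible} if it is
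irreducible and the coefficient of $x_1x_2x_3x_4$ is nonzero. This is an open
condition.

\item Writing partial derivatives as subscripts, set
\[
N_{ij}=\begin{pmatrix}Q_{x_ix_j}&Q_{x_iz_j}\\ Q_{z_ix_j}&Q_{z_iz_j}\end{pmatrix}
\qquad(i\ne j).
\]
Let $I_Q\subset A$ be the ideal generated by the fourteen polynomials
\begin{equation}\label{eqn!gens}
x_iy_i+Q_{z_i},\qquad z_iy_i-Q_{x_i},\qquad y_iy_j+\det N_{ij}.
\end{equation}
These are the Pfaffians of \cite{NP1} (2.1). Their only common zeros in $\PP$
with $x=z=0$ are $P_1,\dots,P_4$.

\item Let $\mathcal T$ be the affine space of tuples $(Q,h_1,\dots,h_4)$, where
$Q$ is a quadrilinear form and $h_1,\dots,h_4\in A$ are homogeneous of degrees
$1,1,1,2$. To such a tuple we attach
\[
B=A/\bigl(I_Q+(h_1,\dots,h_4)\bigr),\qquad S=\Proj B\subset\PP.
\]
\end{enumerate}
\end{notation}

\begin{defn}
A tuple is \emph{good} if $Q$ is admissible, $h_4$ vanishes at none of the
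$P_i$, and the scheme $S$ is smooth of dimension two.
\end{defn}

Good tuples will be produced in Section~\ref{sec!campedelli}. The purpose of
this section is to prove the following.

\begin{theorem}\label{thm!format}\leavevmode
\begin{enumerate}
\item[(a)] The good tuples form a Zariski open subset of $\mathcal T$.
\item[(b)] For a good tuple, $S$ is an irreducible surface with ample canonical
class, $p_g=5$, $q=0$, $K^2=12$ and canonical ring $B$.
\item[(c)] For a good tuple, $S$ is simply connected.
\end{enumerate}
\end{theorem}

Besides the theorems of Bertini and Ehresmann, we use four standard facts.
\begin{enumerate}
\item[(F1)] The Stanley--Reisner ring of a triangulated sphere is Gorenstein
(\cite{BH} Section~5.6).
\item[(F2)] If $I\subset A$ is a homogeneous ideal with initial ideal
$\operatorname{in}I$ for some monomial order, then $A/I$ and
$A/\operatorname{in}I$ have the same Hilbert series, and the Betti numbers of
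$A/I$ are at most those of $A/\operatorname{in}I$ (\cite{MS} Section~8.3).
\item[(F3)] Let $B$ be a positively graded Gorenstein $\C$-algebra of dimension
three, whose Hilbert series has degree $a$ as a rational function. On
$S=\Proj B$ we have $H^0(\Oh_S(n))=B_n$ and $H^1(\Oh_S(n))=0$ for all $n$, and
$\omega_S\cong\Oh_S(a)$ (\cite{BH} Sections~3.6 and~4.4, \cite{GW} Chap.~5).
\item[(F4)] If $U$ is a smooth connected locally closed subvariety of dimension
$n$ in a projective space and $H$ is a general hyperplane, then the pair
$(U,U\cap H)$ is $(n-1)$-connected (\cite{GM} Part~II, Sections~1.2 and~5.1). In
particular $\pi_1(U\cap H)\cong\pi_1(U)$ if $n\ge3$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm!format}}

\begin{prop}\label{prop!gorenstein}
If $Q$ is admissible, then $A/I_Q$ is Gorenstein of dimension seven, with
Hilbert series
\[
H(T)=\frac{1-T^4}{(1-T)^8}+\frac{4T^2}{(1-T)^6(1-T^2)}.
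\]
\end{prop}

\begin{proof}
We bound the Hilbert series, coefficient by coefficient, from both sides.

\emph{Step 1.} Let $R$ be the domain $\C[x,z]/(Q)$. Since
$Q=x_iQ_{x_i}+z_iQ_{z_i}$, we can define
\[
s_i=Q_{x_i}/z_i=-Q_{z_i}/x_i
\]
in its field of fractions $K(R)$. Put $w_i=(x_i,z_i)^t$, $N=N_{ij}$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
$Nw_j=s_iJw_i$ and $N^tw_i=s_jJw_j$, so
\[
(\det N)Jw_j=N^tJNw_j=-s_iN^tw_i=-s_is_jJw_j.
\]
Hence $s_is_j=-\det N_{ij}$, and $y_i\mapsto s_i$ defines a homomorphism
$A/I_Q\to K(R)$.

Let $C_i$ be the polynomial ring in the six variables $x_j,z_j$ with $j\ne i$.
Its nonzero elements are units in the localisation of $R$ at the prime
$(x_i,z_i)$. As $Q$ is irreducible, $Q_{x_i}$ is one of them. So this
localisation is a discrete valuation ring with parameter $z_i$, at which $s_i$
has a simple pole and the other $s_j$ are regular. By looking at the pole of
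highest order for each $i$, we see that the sum
\[
R+\sum_{i=1}^4\sum_{m\ge1}C_i\,s_i^m\subset K(R)
\]
is direct. Therefore the Hilbert series of $A/I_Q$ is at least $H(T)$.

\emph{Step 2.} Choose a monomial order refining the weights $2,0,5$ on the
variables $x_i,z_i,y_i$ respectively. The initial monomials of
(\ref{eqn!gens}) generate
\[
M=(x_iy_i,\ x_jx_kx_l,\ y_iy_j),\qquad\{i,j,k,l\}=\{1,2,3,4\}.
\]
Take the boundary of a tetrahedron with vertices $x_1,\dots,x_4$, and subdivide
the face opposite to each $x_i$ into three triangles with a new vertex $y_i$.
The generators of $M$ are the minimal nonfaces of the resulting sphere $\Delta$.
By (F1), $A/M=\C[\Delta][z_1,\dots,z_4]$ is Gorenstein of dimension seven.
Counting first the monomials involving no $y_i$ and then the others, we find
that $\C[\Delta]$ has Hilbert series
\[
\left(\frac{1-T^4}{(1-T)^4}-\frac{4T^3}{(1-T)^3}\right)
+\frac{4T^2}{1-T^2}\cdot\frac{1-T^3}{(1-T)^3}=(1-T)^4H(T).
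\]
So $A/M$ has Hilbert series $H(T)$. Since $M\subset\operatorname{in}I_Q$, Step~1
forces $M=\operatorname{in}I_Q$. By (F2), $A/I_Q$ has Hilbert series $H(T)$ and
codimension five, and its minimal resolution has length at most five, with fifth
Betti number at most one. Thus it is Gorenstein.
\end{proof}

\begin{proof}[Proof of (a)]
The tuples with $Q$ admissible and $\dim S\le2$ form an open subset of
$\mathcal T$. For these, $h_1,\dots,h_4$ is a regular sequence on $A/I_Q$ by
Proposition~\ref{prop!gorenstein}. So $B$ is Gorenstein of dimension three, with
Hilbert series
\begin{equation}\label{eqn!hilbert}
(1-T)^3(1-T^2)H(T)=\frac{1+2T+6T^2+2T^3+T^4}{(1-T)^3}.
\end{equation}
This does not depend on the tuple, so over this open subset the schemes $S$ form
a flat projective family. In such a family, smoothness of the fibre is an open
condition. The condition on $h_4$ is open too.
\end{proof}

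\begin{proof}[Proof of (b)]
By (F3) and (\ref{eqn!hilbert}), the smooth surface $S$ is connected, $q=0$ and
$\omega_S\cong\Oh_S(1)$. Since $S$ avoids the $P_i$, the forms of degree one
have no common zero on it. Hence $\Oh_S(1)$ is an ample line bundle with $n$th
power $\Oh_S(n)$, and $B$ is the canonical ring. Finally, (\ref{eqn!hilbert})
gives $\dim B_1=5$ and $\dim B_n\sim 6n^2$, that is, $p_g=5$ and $K^2=12$.
\end{proof}

\begin{proof}[Proof of (c)]
Assume that good tuples exist. By the proof of (a), they parametrise a smooth
projective family over a connected base, so all the surfaces are diffeomorphic.
We may therefore choose $Q,h_1,\dots,h_4$ in turn to be general.

The form $Q$ defines a smooth hyperplane section $Y$ of the Segre variety
$(\PP^1)^4$, and the pair $((\PP^1)^4,Y)$ is $3$-connected by (F4). Let $E_Y$ be
the preimage of $Y$ under the fibre bundle
$E=(\C^2\setminus\{0\})^4\to(\PP^1)^4$. The pair $(E,E_Y)$ is then $3$-connected
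as well. Since $E$ is simply connected, so is $E_Y$, and so is the smooth
sixfold $U=E_Y/\C^*\subset\PP^7$.

By (\ref{eqn!gens}), the open subset of $\Proj A/I_Q$ where all four pairs
$(x_i,z_i)$ are nonzero is the graph of $(s_1,\dots,s_4)$ over $U$, and we
identify it with $U$. The forms of degree one embed it in a projective space, as
do the forms of degree two. Applying Bertini and (F4) four times, we find that
$U\cap S$ is a simply connected surface. It is a nonempty Zariski open subset of
the smooth irreducible surface $S$, so its fundamental group surjects onto
$\pi_1(S)$.
\end{proof}

\section{The numerical Campedelli surfaces}\label{sec!campedelli}

We recall the family of \cite{NP1}. Let $\varepsilon$ be a primitive cube root
of unity and put $m_\pm=\sum_{i,j=1}^3\varepsilon^{\pm(i-j)}x_iz_j$. For
$r=(r_1,\dots,r_8)\in\C^8$ consider the tuple
\begin{equation}\label{eqn!family}
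\begin{aligned}
Q&=r_1x_1x_2x_3x_4+r_2(x_1x_2z_3+x_1z_2x_3+z_1x_2x_3)z_4\\
&\quad+r_3(x_1z_2z_3+z_1x_2z_3+z_1z_2x_3)x_4+r_4z_1z_2z_3z_4,\\
h_1&=z_1+z_2+z_3,\qquad h_2=z_4,\qquad h_3=x_4+r_5(x_1+x_2+x_3),\\
h_4&=y_4+r_6(y_1+y_2+y_3)+r_7m_++r_8m_-,
\end{aligned}
\end{equation}
and denote the associated ring and scheme by $B(r)$ and $S(r)$.

Let $\sigma$ permute the indices $1,2,3$ of the variables cyclically, and let
$\tau(x,z,y)=(x,-z,-y)$. They generate a group $G\cong\Z/6$ of automorphisms of
$\PP$. It is the group of \cite{NP1}, because $(x,-z,-y)$ and $(-x,z,-y)$ are
the same point of $\PP$. The form $Q$ is fixed by $\sigma$ and $\tau$.
Consequently $\sigma$ permutes the polynomials (\ref{eqn!gens}), and $\tau$
preserves each of them up to sign. Each $h_i$ is also preserved up to sign, so
$G$ acts on $S(r)$.

The next proposition is proved in Subsection~\ref{sub!special}.

\begin{prop}\label{prop!special}
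Let $r_1=r_2=r_3=r_4=1$ and $r_5=-1$, and let $(r_6,r_7,r_8)$ be general. Then
the tuple (\ref{eqn!family}) is good and $G$ acts freely on $S(r)$.
\end{prop}

The main results follow at once.

\begin{theorem}\label{thm!cover}
For general $r\in\C^8$, the scheme $S(r)$ is a smooth, irreducible, simply
connected minimal surface of general type with $p_g=5$, $q=0$ and $K^2=12$. Its
canonical ring is $B(r)$.
\end{theorem}

\begin{proof}
The set of $r$ giving a good tuple is open by Theorem~\ref{thm!format}(a) and
nonempty by Proposition~\ref{prop!special}. Apply parts (b) and (c) of
Theorem~\ref{thm!format}.
\end{proof}

\begin{theorem}\label{thm!campedelli}
For general $r\in\C^8$, the group $G$ acts freely on $S(r)$ and $X=S(r)/G$ is a
numerical Campedelli surface. The topological fundamental group, the algebraic
fundamental group and the torsion group of $X$ are all isomorphic to $\Z/6$.
\end{theorem}

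\begin{proof}
The points of $\PP$ with nontrivial stabiliser form a closed set. As $\PP$ is
projective, the set of $r$ for which $S(r)$ avoids it is open, and this set is
nonempty by Proposition~\ref{prop!special}. So for general $r$ the map
$S(r)\to X$ is \'etale of degree six. By Theorems~\ref{thm!cover}
and~\ref{thm!format}(b), $X$ is smooth, $K_X$ is ample, and
\[
K_X^2=12/6=2,\qquad\chi(\Oh_X)=6/6=1,\qquad q(X)=0.
\]
Hence $p_g(X)=0$. Since $S(r)$ is simply connected, $\pi_1(X)\cong G$. The
algebraic fundamental group is the profinite completion of $\pi_1(X)$, and the
torsion group is its group of characters.
\end{proof}

\subsection{The proof of Proposition~\ref{prop!special}}\label{sub!special}

Fix $r_1=\dots=r_4=1$ and $r_5=-1$, and let $V\subset\PP$ be the scheme defined
by $I_Q+(h_1,h_2,h_3)$. In the coordinates $u_i=x_i-z_i$ and $v_i=x_i+z_i$ we
have
\[
2Q=u_1u_2u_3u_4+v_1v_2v_3v_4.
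\]
Thus $Q$ is admissible, and $I_Q$ is generated by the binomials
\[
v_iy_i-u_ju_ku_l,\qquad u_iy_i+v_jv_kv_l,\qquad y_iy_j+u_kv_ku_lv_l,
\]
where $\{i,j,k,l\}=\{1,2,3,4\}$. On $V$ we have $u_4=v_4$, and we call this
coordinate $t$. From now on $u=(u_1,u_2,u_3)$, $v=(v_1,v_2,v_3)$,
$y=(y_1,\dots,y_4)$ and $\{i,j,k\}=\{1,2,3\}$. The equations of $V$ become
\begin{gather}
u_1+u_2+u_3=t=v_1+v_2+v_3,\qquad u_1u_2u_3=ty_4=-v_1v_2v_3,\label{eqn!V1}\\
v_iy_i=tu_ju_k,\qquad u_iy_i=-tv_jv_k,\label{eqn!V2}\\
y_iy_j=-t^2u_kv_k,\qquad y_iy_4=-u_jv_ju_kv_k,\label{eqn!V3}
\end{gather}
and $\tau(u,v,y)=(v,u,-y)$.

Let $\Sigma\subset V$ consist of $P_1,\dots,P_4$ and of the points where $y=0$
and $u_i=v_i=0$ for some $i$.

\begin{lemma}\label{lem!smooth}
The set $\Sigma$ is finite, and $V\setminus\Sigma$ is smooth of dimension three.
\end{lemma}

\begin{proof}
If $y=0$ and $u_1=v_1=0$, then one of $u_2,v_2,u_3,v_3$ vanishes by
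(\ref{eqn!V3}), say $u_2$. Then $u_3=t=v_2+v_3$ and $tv_2v_3=0$, which leaves
three points. So $\Sigma$ is finite.

By Proposition~\ref{prop!gorenstein}, every component of the affine cone over
$V$ has dimension at least four. It is therefore enough to show that the tangent
space to the cone, at a point over $p\in V\setminus\Sigma$, has dimension at
most four. Note that $(u,v)\ne0$ at $p$.

\emph{Case 1.} Suppose that $u_i=v_i=0$ and $y_i\ne0$ at $p$ for some $i$, say
$i=1$. Near $p$, equations (\ref{eqn!V2}) and (\ref{eqn!V3}) eliminate
$u_1,v_1,y_2,y_3,y_4$. The remaining six variables satisfy
\[
u_2+u_3-tv_2v_3/y_1=t,\qquad v_2+v_3+tu_2u_3/y_1=t.
\]
The Jacobian matrix of these equations with respect to $u_2,u_3,v_2,v_3$ is
\[
\begin{pmatrix}1&1&-tv_3/y_1&-tv_2/y_1\\ tu_3/y_1&tu_2/y_1&1&1\end{pmatrix}.
\]
It has rank two at $p$, because there $tu_2u_3=v_1y_1=0$.

\emph{Case 2.} Otherwise we have at $p$
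\begin{equation}\label{eqn!nonzero}
(u_i,v_i,y_4)\ne(0,0,0)\quad\text{for }i=1,2,3.
\end{equation}
Indeed, if $u_i=v_i=y_4=0$, then (\ref{eqn!V2}) gives $u_ny_n=v_ny_n=0$ for
$n=1,2,3$. Outside Case~1 this forces $y=0$, so $p\in\Sigma$.

By (\ref{eqn!nonzero}), equations (\ref{eqn!V2}) and (\ref{eqn!V3}) eliminate
$y_1,y_2,y_3$ near $p$. Eight variables remain, so it suffices to show that the
four equations (\ref{eqn!V1}) have independent differentials. Suppose there is a
nontrivial relation
\[
\alpha\,d(u_1u_2u_3-ty_4)+\beta\,d(v_1v_2v_3+ty_4)
=\lambda\,d\bigl(\textstyle\sum u_i-t\bigr)+\mu\,d\bigl(\sum v_i-t\bigr).
\]
This means that, for all $i\ne j$,
\[
\alpha u_iu_j=\lambda,\qquad\beta v_iv_j=\mu,\qquad(\alpha-\beta)t=0,\qquad
(\alpha-\beta)y_4=\lambda+\mu.
\]

If $t\ne0$, then $\alpha=\beta\ne0$ and $\lambda=-\mu$. Were $\lambda$ nonzero,
all $u_i$ and $v_i$ would equal $t/3$, giving $\lambda=\mu$, which is absurd. So
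$\lambda=\mu=0$, and each of $u,v$ has only one nonzero entry. Then $y_4=0$,
contradicting (\ref{eqn!nonzero}).

If $t=0$, then $u$ and $v$ each have a zero entry, so $\lambda=\mu=0$. By
symmetry assume $\alpha\ne0$. Then $u$ has at most one nonzero entry, and
$\sum u_i=0$ gives $u=0$. As $v\ne0$, the same reasoning shows that $\beta=0$.
Then $y_4=0$, again contradicting (\ref{eqn!nonzero}).
\end{proof}

We turn to the quadric $h_4$. Set
\[
f_1=\sum_{i=1}^3(v_i^2-u_i^2),\qquad
f_2=\det\begin{pmatrix}1&1&1\\u_1&u_2&u_3\\v_1&v_2&v_3\end{pmatrix}.
\]
Since $z_1+z_2+z_3=0$ on $V$, we have there $m_++m_-=\frac34f_1$ and
$m_+-m_-=\frac12(\varepsilon^2-\varepsilon)f_2$. So the scheme $S(r)$ of
Proposition~\ref{prop!special} is cut out on $V$ by a general element of
\[
\Lambda=\langle\,y_4,\ y_1+y_2+y_3,\ f_1,\ f_2\,\rangle.
\]
Every element of $\Lambda$ is fixed by $\sigma$ and negated by $\tau$.
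Substitution in (\ref{eqn!V1})--(\ref{eqn!V3}) shows that $V$ contains the curve
\[
\gamma(c):\quad u=(0,c,1),\quad v=(c,0,1),\quad t=c+1,\quad y=(t,-t,0,0).
\]
Along it the first three generators of $\Lambda$ vanish, while
\begin{equation}\label{eqn!curve}
f_2(\gamma(c))=c(2-c).
\end{equation}

\begin{lemma}\label{lem!base}
The base locus of $\Lambda$ on $V$ consists of the $G$-orbits of $\gamma(0)$ and
$\gamma(2)$. In particular, at each base point $y\ne0$, and $u$ has both a zero
and a nonzero entry.
\end{lemma}

\begin{proof}
Let $p$ be a base point. It is none of the $P_i$, so $(u,v)\ne0$. By
(\ref{eqn!V1}) and $y_4=f_1=0$, the triples $u$ and $v$ have the same sum, the
same sum of squares, and product zero. Hence $v$ is a permutation of $u$, and
$u$ has one or two zero entries.

Suppose $u$ has two zero entries. Then $f_2=0$ forces $u=v$, and we may assume
$u=v=(0,0,1)$. Now $y_3=0$, $y_1y_2=-1$ and $y_1+y_2=0$, so $p$ is $\gamma(0)$
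or $\tau\gamma(0)$.

Suppose $u$ has one zero entry. The zero of $v$ is in a different place, since
$u_jv_ju_kv_k=-y_iy_4=0$. The group $G$ permutes the six possible pairs of
places transitively. So we may assume that $u=(0,c,1)$ with $c\ne0$, and that
$v$ is $(c,0,1)$ or $(1,0,c)$. Equations (\ref{eqn!V2}) then determine $y$. In
the first case $p=\gamma(c)$, and $c=2$ by (\ref{eqn!curve}). In the second case
$y_1+y_2+y_3=c^2-1$ and $f_2=c^2-c+1$, and these have no common root.
\end{proof}

\begin{lemma}\label{lem!free}
The group $G$ acts freely on $V\setminus\{P_1,\dots,P_4\}$.
\end{lemma}

\begin{proof}
A point $p$ with nontrivial stabiliser is fixed by $\tau$ or by $\sigma$. That
element then sends its coordinates $(u,v,y)$ to
$(\lambda u,\lambda v,\lambda^2y)$ for some $\lambda\in\C^*$. Assume that
$(u,v)\ne0$.

For $\tau$ we get $\lambda^2=1$. Hence $y=0$, and $-f(p)=f(p)$ for all
$f\in\Lambda$. So $p$ is a base point with $y=0$, against Lemma~\ref{lem!base}.

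For $\sigma$ we get $\lambda^3=1$, and $f(p)=\lambda^2f(p)$ for all
$f\in\Lambda$. The entries of $u$ are all zero or all nonzero, so $p$ is not a
base point, and therefore $\lambda=1$. Then $u_i=v_i=t/3$ for all $i$, and
$u_1u_2u_3=-v_1v_2v_3$ gives $u=v=0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop!special}]
By Lemma~\ref{lem!base}, the finite set $\Sigma$ contains no base point, so a
general member $S$ of $\Lambda$ avoids $\Sigma$. In particular it avoids the
$P_i$, and $G$ acts freely on it by Lemma~\ref{lem!free}. By
Lemma~\ref{lem!smooth} and Bertini's theorem, $S$ is a surface, smooth away from
the finitely many base points. The zeros of (\ref{eqn!curve}) are simple, so the
member $f_2=0$ is smooth at $\gamma(0)$ and $\gamma(2)$. Being $G$-invariant, it
is smooth at every base point. The same then holds for the general member. Hence
$S$ is smooth and the tuple is good.
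\end{proof}

\section{Final remarks and questions}\label{sec!final}

\begin{rem}
Part (c) of Theorem~\ref{thm!format}, and with it (F4), can be skipped if one
only wants the statements of \cite{NP1}. As is argued there, the algebraic
fundamental group of $X$ surjects onto $\Z/6$ and has order at most nine, so it
equals $\Z/6$. The proof above does not use this bound.
\end{rem}

\begin{rem}
On the way to their theorems, Neves and Papadakis study the format in any number
of pairs of variables and find the Betti numbers of the canonical ring. These
auxiliary results are not needed here, and we have not reproved them.
\end{rem}

\begin{rem}
Is every numerical Campedelli surface with torsion $\Z/6$ deformation equivalent
to the surfaces of Theorem~\ref{thm!campedelli}? If so, all of them have
topological fundamental group $\Z/6$.
\end{rem}

\end{document}
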